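\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fw}{f_{\rm Wig}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spectral Measures of Block Circulant and Toeplitz Matrices]
{A Short Derivation of the Limiting Spectral Measures of Symmetric
Block Circulant and Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B20, 15B52 (primary), 60F15 (secondary)}
\keywords{limiting spectral measure, block circulant and Toeplitz matrices,
Gaussian Unitary Ensemble, method of moments}

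\begin{abstract}
How are the eigenvalues of a large random symmetric matrix distributed when
its diagonals repeat with period $m$? Kolo\u{g}lu, Kopp and Miller showed that
for block circulant matrices the limit is the eigenvalue density of the
$m\times m$ Gaussian Unitary Ensemble (GUE). They computed this density and
proved that it tends uniformly to the semi-circle as $m\to\infty$.

We give a short, self-contained proof of their whole theorem, including the
Toeplitz case and the rate of convergence. The main point is that after an
imaginary scalar Gaussian is added to a GUE matrix, the expected trace of each
power is a polynomial in $m$ whose roots can all be read off from Cramer's
rule. This takes the place of the Harer--Zagier formula and of the theory of
GUE eigenvalues. An energy identity replaces the asymptotics of special
functions and gives the rate $m^{-1/3}$, and a variance inequality for
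polynomials gives almost sure convergence with no further counting.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{History and Ensembles}

Wigner \cite{Wi} found that the suitably scaled eigenvalues of a large
symmetric matrix with otherwise independent entries follow the density
\begin{equation}
\fw(x)\ =\ \frac1{2\pi}\sqrt{4-x^2}\qquad (|x|\le 2),
\end{equation}
whose even moments are the Catalan numbers $C_k=\frac{(2k)!}{k!(k+1)!}$.
Forcing entries to repeat changes the answer. Symmetric circulant matrices give
a Gaussian \cite{BM}, and symmetric Toeplitz matrices give a third measure,
known through its moments \cite{BDJ,HM}. Kolo\u{g}lu, Kopp and Miller
\cite{KKM} joined these cases to Wigner's by replacing entries with blocks.
Throughout, $p$ is a probability density with mean $0$, variance $1$ and all
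moments finite.

\begin{defi}[Block Toeplitz and circulant ensembles]
Let $N=mn$, and let $A$ be the $N\times N$ matrix whose $(u,w)$ block,
$0\le u,w<n$, is the $m\times m$ matrix $B_{w-u}$. The subscript is read in
$\Z$ for the $m$-block Toeplitz ensemble and in $\Z/n\Z$ for the $m$-block
circulant ensemble. The entries of the blocks have density $p$, and are
independent except that $B_{-d}=B_d^{T}$.
\end{defi}

The proof in \cite{KKM} writes the moments as sums over gluings of a polygon,
evaluates them by the Harer--Zagier formula \cite{HZ}, and extracts the
characteristic function by a contour integral. Its rate of convergence comes
from expansions of Laguerre and Bessel functions, and for almost sure
convergence it refers to counting arguments such as those of \cite{HM}.

The closest later work is that of Van Peski \cite{VP}, who gave a simpler proof
that the circulant limit is the GUE density by comparing moments directly. The
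closed form must then be taken from the theory of the GUE. There it has been
derived from the joint law of the eigenvalues \cite{HZ,IZ,HT}, from Eulerian
tours or bijections \cite{La,GN}, from characters \cite{Pi}, and from
supersymmetry \cite{Gu}. The Toeplitz ensemble was treated by Li, Liu and Wang
\cite{LLW} and by Basu, Bose, Ganguly and Hazra \cite{BBGH}, the latter also
for growing blocks.

\subsection{Results}

Let $\mu_A$ place mass $1/N$ at each eigenvalue of $A/\sqrt N$. Its
$k$th moment is
\begin{equation}
M_k(A)\ =\ N^{-1-k/2}\Tr A^k .
\end{equation}
We call the weak limit of $\E\mu_A$ as $N\to\infty$ the \emph{limiting spectral
measure}; part (4) below shows that $\mu_A$ itself has this limit. We write $H$
for an $m\times m$ GUE matrix, that is, a centered Gaussian Hermitian matrix
with $\E H_{ab}H_{cd}=\delta_{ad}\delta_{bc}$.

\begin{thm}[Limiting spectral measures of the block ensembles]\label{thm:main}
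Let $m\mid N$.
\begin{enumerate}
\item For fixed $m$, the limiting spectral measure of the $m$-block circulant
ensemble has characteristic function
\begin{equation}\label{eq:phi}
\begin{split}
\phi_m(t)\ &=\ \frac1m\,\E\Tr e^{\ii tH/\sqrt m}
\ =\ \frac1m\,e^{-t^2/2m}L^{(1)}_{m-1}(t^2/m)\\
&=\ e^{t^2/2m}\,{}_1F_1(m+1;2;-t^2/m),
\end{split}
\end{equation}
where $L^{(1)}_{m-1}(x)=\sum_{k=0}^{m-1}\binom m{k+1}\frac{(-x)^k}{k!}$ is a
Laguerre polynomial and ${}_1F_1$ is the confluent hypergeometric function.
Its density is
\begin{equation}\label{eq:density}
f_m(x)=\frac{e^{-mx^2/2}}{\sqrt{2\pi m}}\sum_{r=0}^{m-1}\frac{(mx^2)^r}{(2r)!}
\sum_{s=0}^{m-r}\binom m{r+s+1}\frac{(2r+2s)!}{(r+s)!\,s!}
\Bigl(-\frac12\Bigr)^{s}.
\end{equation}
This is a Gaussian times an even polynomial of degree $2m-2$, so its support is
unbounded.

\item If $m\to\infty$ with $N$, at any rate, both ensembles have limiting
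density $\fw$. (Halving the eigenvalues gives the semi-circle on $[-1,1]$.)

\item For all $m$ we have $\sup_x|f_m(x)-\fw(x)|\le 3m^{-1/3}$, and
$\|f_m-\fw\|_{L^q}\le 24m^{-1/3}$ for every $q\ge1$.

\item For fixed $m$ the Toeplitz ensemble also has a limiting spectral measure.
For either ensemble, with $m$ fixed or $m\to\infty$, almost surely $\mu_A$
converges weakly to the limiting measure and every $M_k(A)$ converges to the
corresponding moment. Convergence in probability and in distribution follow.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{KKM} (Theorem 1.4 there), which has
$m^{-2/9+\epsilon}$ in (3) and assumes $p$ even for almost sure
convergence.\footnote{Formula \eqref{eq:phi} corrects two misprints in the arXiv
statement of \cite{KKM}: the Gaussian factor is printed twice in the Laguerre
form, and its exponent has the wrong sign in the hypergeometric form. Both are
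visible at $m=1$, where $\phi_1(t)=e^{-t^2/2}$.}
We claim novelty for the proof only. Evenness is not assumed in
\cite{BBGH,LLW,VP}, and $m^{-1/3}$ is the known size of $f_m$ at the edge of
the spectrum \cite{Fo}.

We begin with one moment formula that covers both ensembles and is uniform in
$m$. This step condenses earlier arguments: the count of walks is that of
\cite{BDJ,HM,KKM}, and the splitting of an index into a block and a position
within it appears in \cite{BBGH,LLW,VP}. The simplifications lie in the three
steps that follow.

\emph{The closed form.} For a standard Gaussian $g$ independent of $H$ we show
that
\[
\E\Tr(H+\ii gI)^{2k}\ =\ C_k\,m(m-1)\cdots(m-k)
\]
by locating the roots of the left side. The identity is equivalent to the
Harer--Zagier formula. The idea of fixing a polynomial by its zeros and a count
of trees is from \cite{HZ}, where the polynomial structure comes from
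integrating over eigenvalues. Here the zeros come from Cramer's rule and Wick's
formula, so no eigenvalue density, orthogonality relation, character or
bijection is needed. The imaginary shift and the Gaussian integral for a
reciprocal determinant are classical, but we have not found this use of them
elsewhere.

\emph{The rate.} We use only the second order differential equation for
$\phi_m$, which is recorded in \cite{KKM}. G\"otze and Tikhomirov \cite{GT}
used its Fourier transform to study the GUE density. We apply an energy function
of Sonin's type \cite[\S7.31]{Sz}, and need no asymptotic expansions.

\emph{Almost sure convergence.} The usual proof classifies quadruples of
overlapping walks \cite{BDJ,HM,LLW}. We bound a gradient instead. This is
familiar when $p$ satisfies a functional inequality of Poincar\'e type
\cite{Ch,GZ}, as is the trick of applying that inequality to a square. Our
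observation is that every $p$ satisfies one on polynomials of bounded degree.

We derive the moment formula in \S\ref{sec:moments}, prove parts (1) and (2) in
\S\ref{sec:limits}, and prove parts (3) and (4) in \S\ref{sec:convergence}. Two
questions are raised in \S\ref{sec:future}. Appendix \ref{sec:app} contains the
estimate used for part (3).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on Moments}\label{sec:moments}

In this section we compute $\E M_k(A)$ up to a small error. Implied constants
depend on $k$ and $p$, and never on $m$ or $N$.

\subsection{The Method of Moments and Other Tools}

We use three textbook facts from probability.

\begin{itemize}
\item \emph{Method of moments} \cite[\S30]{Bi}. Suppose that for each $k$ the
$k$th moments of a sequence of probability measures converge to $\beta_k$, and
that $\beta_{2k}\le(2k-1)!!$. Then exactly one probability measure has moments
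$\beta_k$, and the sequence converges weakly to it.

\item \emph{Wick's formula} \cite[Theorem 1.28]{Ja}. If $\xi_1,\dots,\xi_r$ are
complex linear combinations of centered jointly Gaussian variables, then
$\E\xi_1\cdots\xi_r=\sum_\pi\prod_{\{s,t\}\in\pi}\E\xi_s\xi_t$, summed over the
pairings $\pi$ of $\{1,\dots,r\}$.

\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $G$ is a square
integrable function of independent variables $x_\alpha$, then
$\Var G\le\sum_\alpha\E\Var_\alpha G$, where $\Var_\alpha$ is the variance in
$x_\alpha$ with the other variables held fixed.
\end{itemize}

\subsection{Expansion in Closed Walks}

Number the rows and columns from $0$ to $N-1$. Write $i=um+a$ and $j=wm+b$ with
$0\le a,b<m$. We view $(i,j)$ as a \emph{step} that carries the variable
$A_{ij}=(B_{w-u})_{ab}$, and call $(a,b,w-u)$ its \emph{type}. Two steps are
\emph{parallel} if they have the same type, and \emph{opposite} if their types
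are $(a,b,d)$ and $(b,a,-d)$. They carry the same variable exactly when they are
parallel or opposite. A step is determined by its type and its block row, so
\begin{equation}\label{eq:sparse}
\text{each variable occurs at most twice in a row, and at most $2n$ times in $A$.}
\end{equation}

The trace of $A^r$ is the sum of $A_{i_1i_2}\cdots A_{i_ri_1}$ over closed walks
$(i_1,\dots,i_r)$. For a pairing $\pi$ of $\{1,\dots,2k\}$, let $W_\pi$ count
the closed walks of length $2k$ in which steps $s$ and $t$ are opposite for all
$\{s,t\}\in\pi$.

\begin{lem}\label{lem:walks}
In both ensembles, for $k\ge1$,
\[
\E\Tr A^{2k-1}\ =\ O(N^{k}),\qquad
\E\Tr A^{2k}\ =\ \sum_\pi W_\pi+O(N^k).
\]
\end{lem}

\begin{proof}
Each walk has expectation $O(1)$, and the expectation is $0$ if some variable
occurs exactly once. Only $O(N^k)$ walks of length at most $2k$ carry fewer than
$k$ distinct variables. Indeed, once we fix which steps share a variable, there
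are $N$ choices for the start, at most $N$ for a step with a new variable, and
by \eqref{eq:sparse} at most two for any other step. This proves the first
claim.

Next consider the walks of length $2k$ that carry $k$ variables twice each and
have a parallel pair of steps. Fix the pairing, and fix which pairs are
parallel. Modulo $N$, parallel steps have equal displacements $j-i$, and
opposite steps have displacements summing to zero. Hence the walk is determined
by its start and one displacement in $\Z/N\Z$ for each pair. Since the walk
closes, twice the sum of the displacements of the parallel pairs is $0$ modulo
$N$. This leaves at most $2N^k$ walks.

Every remaining walk of length $2k$ either carries some variable exactly once,
or carries $k$ variables twice each on opposite steps. It contributes $0$ to
both $\E\Tr A^{2k}$ and $\sum_\pi W_\pi$ in the first case, and $1$ to both in
the second.
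\end{proof}

\subsection{The Even Moments}

Given $\pi$, identify $s$ with $t+1$ and $s+1$ with $t$ (modulo $2k$) for each
$\{s,t\}\in\pi$, and let $v(\pi)\ge1$ be the number of resulting classes. On a
set of size $m$, exactly $m^{v(\pi)}$ closed walks have each step retraced by
its partner in $\pi$. Thus Wick's formula gives
\begin{equation}\label{eq:wick}
\E\Tr H^{2k}\ =\ \sum_\pi m^{v(\pi)}\qquad(k\ge1),
\end{equation}
and the odd powers of $H$ have mean zero. The next lemma is Wigner's.

\begin{lem}\label{lem:trees}
We have $v(\pi)\le k+1$, with equality for exactly $C_k$ pairings.
\end{lem}

\begin{proof}
The walk that is at the class of $s$ at time $s$ traces a connected graph with
$v(\pi)$ vertices and at most $k$ edges. So $v(\pi)\le k+1$, with equality
exactly when the walk tours a tree with $k$ edges, crossing each edge once in
each direction. Up to relabeling, these tours are the contours of the $C_k$
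rooted plane trees with $k$ edges. Each comes from exactly one $\pi$, the one
pairing the two crossings of each edge.
\end{proof}

\begin{lem}\label{lem:moments}
In both ensembles $\E M_{2k-1}(A)=O(N^{-1/2})$ and
\begin{equation}\label{eq:master}
\E M_{2k}(A)\ =\ \sum_\pi m^{v(\pi)-k-1}\,\theta_\pi(n)+O(1/N),
\end{equation}
where $n^{v(\pi)-k-1}\le\theta_\pi(n)\le1$. In the circulant case
$\theta_\pi(n)=1$, and in the Toeplitz case $\theta_\pi(n)$ converges as
$n\to\infty$.
\end{lem}

\begin{proof}
Write $i_s=u_sm+a_s$. Steps $s$ and $t$ are opposite when
\[
(a_s,a_{s+1})=(a_{t+1},a_t)\qquad\text{and}\qquad u_{s+1}-u_s=-(u_{t+1}-u_t).
\]
The first condition involves only the $a$'s and the second only the $u$'s. So
$W_\pi=m^{v(\pi)}n^{k+1}\theta_\pi(n)$, where $n^{k+1}\theta_\pi(n)$ is defined
as the number of solutions $(u_s)$. Lemma \ref{lem:walks} now gives both moment
formulas.

The $n^{v(\pi)}$ walks $(u_s)$ in which partners retrace each other are
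solutions, which gives the lower bound. A solution is determined by $u_1$ and
the displacement of the earlier step of each pair. Taken in order, each of these
has at most $n$ values, which gives the upper bound.

The displacements cancel in pairs, so the walk closes automatically. In the
circulant case all $n^{k+1}$ choices are therefore solutions. In the Toeplitz
case the $u_s$ are fixed linear forms in the $k+1$ chosen integers, and the only
requirement is that they lie in $[0,n)$. The solutions are then the integer
points of $nP_\pi$ for a fixed bounded convex set $P_\pi\subset\R^{k+1}$, and
$\theta_\pi(n)$ tends to the volume of $P_\pi$.
\end{proof}

There are $(2k-1)!!$ pairings, and each term of \eqref{eq:master} is at most $1$.
So the method of moments applies whenever the expected moments converge. In
particular, \emph{both ensembles have a limiting spectral measure for each fixed
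$m$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identifying the Limiting Spectral Measures}\label{sec:limits}

Here we establish the first two parts of Theorem \ref{thm:main}.

\subsection{The Block Circulant Ensemble with $m$ Fixed}

Let $g$ be a standard real Gaussian independent of $H$, and put $Z=H+\ii gI$.
The purpose of the shift is that for every fixed $z\in\C^m$,
\begin{equation}\label{eq:null}
\E(z^*Zz)^2\ =\ \E(z^*Hz)^2-|z|^4\ =\ 0 .
\end{equation}

\begin{lem}\label{lem:key}
For all $k\ge0$ we have $\E\Tr Z^{2k}=C_k\,m(m-1)\cdots(m-k)$.
\end{lem}

\begin{proof}
Expand $(H+\ii gI)^{2k}$ by the binomial theorem. By \eqref{eq:wick} and Lemma
\ref{lem:trees}, $\E\Tr Z^{2k}$ is a polynomial in $m$ with leading term
$C_km^{k+1}$ and no constant term. It suffices to show that it vanishes for
$1\le m\le k$.

Fix $Z$ and take $s$ small. Cramer's rule gives
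\[
\sum_{r\ge0}s^r\Tr Z^r\ =\ \Tr(I-sZ)^{-1}
\ =\ \frac{\sum_{j=0}^{m-1}q_j(Z)s^j}{\det(I-sZ)}.
\]
The numerator is the sum of the principal minors of $I-sZ$ of size $m-1$, so
$q_j$ is a homogeneous polynomial of degree $j$ in the entries of $Z$.

Let $z\in\C^m$ have independent standard complex Gaussian coordinates,
independent of $Z$. The matrix $Z$ is normal. In an orthonormal eigenbasis,
$z^*Zz=\sum_a\lambda_a|z_a|^2$, where the $|z_a|^2$ are independent exponential
variables of mean $1$. Hence
\[
\E_z\,e^{s\,z^*Zz}\ =\ \prod_a\frac1{1-s\lambda_a}\ =\ \frac1{\det(I-sZ)} .
\]
Comparing coefficients of $s^{2k}$, we obtain for $m\le k$
\begin{equation}\label{eq:cramer}
\Tr Z^{2k}\ =\ \sum_{j=0}^{m-1}\frac1{(2k-j)!}\,
\E_z\bigl[q_j(Z)\,(z^*Zz)^{2k-j}\bigr].
\end{equation}

Now fix $z$ and average over $Z$ first, using Wick's formula. Each monomial of
$q_j(Z)$ has $j$ factors, and $j<2k-j$ because $j<m\le k$. So every pairing
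joins two copies of $z^*Zz$, and contributes $0$ by \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:moments} and \eqref{eq:wick}, $\E M_r(A)$ tends to
$\frac1m\E\Tr(H/\sqrt m)^r$ for every $r$. The limiting measure is therefore the
mean eigenvalue distribution of $H/\sqrt m$, which is the first equality in
\eqref{eq:phi}.

We have $e^{\ii tZ}=e^{-tg}e^{\ii tH}$ and $\E e^{-tg}=e^{t^2/2}$. We may take
expectations of the exponential series term by term, since
$\E e^{|t|\|Z\|}<\infty$, and odd powers of $Z$ have mean zero. Lemma
\ref{lem:key} gives
\[
e^{t^2/2}\,\E\Tr e^{\ii tH}\ =\ \E\Tr e^{\ii tZ}
\ =\ \sum_{k=0}^{m-1}\binom m{k+1}\frac{(-t^2)^k}{k!}\ =\ L^{(1)}_{m-1}(t^2).
\]
Replacing $t$ by $t/\sqrt m$ gives the second equality. The third follows from
$L^{(1)}_{m-1}(x)=m\,{}_1F_1(1-m;2;x)$ and Kummer's identity
${}_1F_1(a;b;x)=e^x\,{}_1F_1(b-a;b;-x)$.

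Under Fourier inversion $e^{-t^2/2m}$ becomes $\sqrt{m/2\pi}\,e^{-mx^2/2}$.
Multiplication by $-t^2/m$ becomes $d^2/dy^2$, where $y=\sqrt m\,x$. Thus
\[
f_m(x)\ =\ \frac1{\sqrt{2\pi m}}\sum_{k=0}^{m-1}\binom m{k+1}\frac1{k!}\,
\frac{d^{2k}}{dy^{2k}}e^{-y^2/2}.
\]
The coefficient of $h^{2k}$ in $e^{-(y+h)^2/2}=e^{-y^2/2}e^{-yh}e^{-h^2/2}$
shows that
\[
\frac{d^{2k}}{dy^{2k}}e^{-y^2/2}\ =\ e^{-y^2/2}\sum_{r+s=k}
\frac{(2k)!}{(2r)!\,s!}\Bigl(-\frac12\Bigr)^sy^{2r}.
\]
This yields \eqref{eq:density}, in which the terms with $s=m-r$ are zero. Only
$k=m-1$ contributes to $y^{2m-2}$, so the degree is exactly $2m-2$.
\end{proof}

\subsection{Growing Blocks and the Semi-Circle}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $v(\pi)=k+1$, the two bounds in Lemma \ref{lem:moments} force
$\theta_\pi(n)=1$. Every other term of \eqref{eq:master} is at most $1/m$. Since
$N\ge m$, Lemma \ref{lem:trees} gives
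\begin{equation}\label{eq:catalan}
\E M_{2k}(A)\ =\ C_k+O(1/m)
\end{equation}
in both ensembles, uniformly in $N$. The odd moments tend to $0$, and the method
of moments applies.
\end{proof}

By its uniformity, \eqref{eq:catalan} also covers the iterated limit in which
$N\to\infty$ first and $m\to\infty$ afterwards.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the Densities and the Empirical Measures}
\label{sec:convergence}

We turn to the last two parts of Theorem \ref{thm:main}. Let $\phi$ be the
characteristic function of $\fw$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The uniform bound is trivial for $m=1$. For $m\ge2$, Fourier inversion and Lemma
\ref{lem:L1} give
\[
|f_m(x)-\fw(x)|\ \le\ \frac1\pi\int_0^\infty|\phi_m(t)-\phi(t)|\,dt
\ \le\ 3m^{-1/3}.
\]
Both densities have mass $1$, and $\fw$ vanishes outside $[-2,2]$. Hence
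\[
\|f_m-\fw\|_{L^1}\ =\ 2\int_{-2}^2\max(\fw-f_m,0)\,dx\ \le\ 24m^{-1/3}.
\]
Finally, an $L^q$ norm is at most the larger of the $L^1$ and $L^\infty$ norms.
\end{proof}

For part (4) we need the moments to concentrate.

\begin{lem}\label{lem:poincare}
For each $d$ there is a constant $K=K(d,p)$ such that
$\Var G\le K\,\E|\nabla G|^2$ for every real polynomial $G$ of degree at most
$d$ in any number of independent variables with density $p$.
\end{lem}

\begin{proof}
In one variable, $\Var G$ and $\E(G')^2$ are quadratic forms on the finite
dimensional space of such polynomials modulo constants. The second is positive
definite because $p$ is a density, so a multiple of it dominates the first. Now
apply this to each term of the Efron--Stein inequality.
\end{proof}

\begin{lem}\label{lem:fourth}
In both ensembles, $Y=M_k(A)-\E M_k(A)$ satisfies $\E Y^4=O((mN)^{-2})$.
\end{lem}

\begin{proof}
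Apply Lemma \ref{lem:poincare} with $d=2k$ to $Y^2$ and to $Y$, and then use
Cauchy--Schwarz:
\begin{align*}
\E Y^4\ =\ \Var(Y^2)+(\E Y^2)^2
\ &\le\ 4K\,\E\bigl(Y^2|\nabla Y|^2\bigr)+K\,\E Y^2\,\E|\nabla Y|^2\\
&\le\ 5K\,(\E Y^4)^{1/2}\,(\E|\nabla Y|^4)^{1/2}.
\end{align*}
Thus $\E Y^4\le25K^2\,\E|\nabla Y|^4$.

The derivative of $\Tr A^k$ in one variable is $k$ times the sum of the entries
of $A^{k-1}$ at the positions of that variable. There are at most $2n$ such
positions by \eqref{eq:sparse}, and different variables occupy different
positions. By Cauchy--Schwarz,
\[
|\nabla Y|^2\ \le\ \frac{2nk^2}{N^{k+2}}\Tr A^{2k-2}
\ =\ \frac{2k^2}{mN}\,M_{2k-2}(A).
\]
It remains to note that $\E M_{2k-2}(A)^2\le\E M_{4k-4}(A)=O(1)$ by
\eqref{eq:catalan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We have seen that in each case the limiting measure exists, and that
$\E M_k(A)$ tends to its $k$th moment. Let the matrices $A_N$ be defined on any
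common probability space. By Lemma \ref{lem:fourth},
$\sum_N(M_k(A_N)-\E M_k(A_N))^4$ has finite expectation, so its terms tend to
$0$ almost surely. Hence, with probability one, all moments of $\mu_{A_N}$
converge to those of the limiting measure. On this event the method of moments
gives weak convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions for Future Research}\label{sec:future}

The Toeplitz moments differ from the circulant ones only by the volumes of the
sets $P_\pi$. Is there an analogue of Lemma \ref{lem:key} with these weights?

A separate theorem of \cite{KKM}, not treated here, allows a variable to be
repeated within a period. Van Peski \cite{VP} relates periodic ensembles with
repetitions to finite Gaussian matrices. For those matrices the variance of
$z^*Hz$ need not be $|z|^4$, so \eqref{eq:null} can fail. It would be
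interesting to know whether another shift leads to a closed form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The Characteristic Functions as $m\to\infty$}\label{sec:app}

Comparing coefficients shows that $L=L^{(1)}_{m-1}$ satisfies
$xL''+(2-x)L'+(m-1)L=0$. Substituting \eqref{eq:phi} gives the first of the
equations
\begin{equation}\label{eq:ode}
\phi_m''+\frac3t\phi_m'+4\phi_m\ =\ \frac{t^2}{m^2}\,\phi_m,
\qquad\quad
\phi''+\frac3t\phi'+4\phi\ =\ 0 .
\end{equation}
The second is read off from the moment series
$\phi(t)=\sum_{k\ge0}\frac{(-t^2)^k}{k!(k+1)!}$. Both functions are real, even,
equal to $1$ at $0$, and at most $1$ in absolute value.

\begin{lem}\label{lem:L1}
For $m\ge2$ we have $\int_0^\infty|\phi_m(t)-\phi(t)|\,dt\le8m^{-1/3}$.
\end{lem}

\begin{proof}
We first show that $\phi_m$ decays. By \eqref{eq:ode}, $y=t^{3/2}\phi_m$ solves
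$y''+Qy=0$ with $Q=4-\frac{t^2}{m^2}-\frac3{4t^2}$. The energy
$\mathcal E=(y')^2+Qy^2$ tends to $0$ as $t\to0$ and as $t\to\infty$, and
\[
\mathcal E'\ =\ Q'y^2\ =\ \Bigl(\frac32-\frac{2t^4}{m^2}\Bigr)\phi_m^2 .
\]
Put $J=\int_0^\infty\phi_m^2\,dt$, which is finite. Integrating $\mathcal E'$
gives
\[
\mathcal E(t)\ \le\ \frac32J,\qquad\quad
\int_0^\infty t^4\phi_m^2\,dt\ =\ \frac34m^2J .
\]
On $[1,m]$ we have $Q\ge9/4$, and so $\phi_m^2\le\frac23Jt^{-3}$. Splitting the
integral $J$ at $1$ and $m$ yields $J\le1+\frac13J+\frac3{4m^2}J$, whence
$J\le3$. Therefore
\begin{equation}\label{eq:decay}
|\phi_m(t)|\le\sqrt2\,t^{-3/2}\quad(0<t\le m),\qquad\quad
\int_m^\infty|\phi_m|\,dt\le m^{-1/2}.
\end{equation}
The first bound is trivial for $t\le1$, and the second is Cauchy--Schwarz
applied to $t^{-2}\cdot t^2\phi_m$.

Next we compare the two functions. Let $\Delta=\phi_m-\phi$ and
$R=(\Delta')^2+4\Delta^2$, so that $R(0)=0$. By \eqref{eq:ode},
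\[
R'\ =\ -\frac6t(\Delta')^2+\frac{2t^2}{m^2}\,\Delta'\phi_m
\ \le\ 2\sqrt R\;\frac{t^2|\phi_m|}{m^2}.
\]
Thus $(\sqrt{R+\epsilon}\,)'\le t^2|\phi_m|/m^2$ for every $\epsilon>0$.
Integrating and using \eqref{eq:decay}, we find
\begin{equation}\label{eq:close}
|\Delta(t)|\ \le\ \sqrt{R(t)}\ \le\ \frac1{m^2}\int_0^ts^2|\phi_m(s)|\,ds
\ \le\ \frac{t^{3/2}}{m^2}\qquad(0<t\le m).
\end{equation}
In particular $\phi_m\to\phi$ pointwise, so \eqref{eq:decay} also gives
$|\phi(t)|\le\sqrt2\,t^{-3/2}$ for all $t>0$.

Take $T=m^{2/3}$. Using \eqref{eq:close} below $T$ and the decay bounds above
$T$, we conclude that
\[
\int_0^\infty|\Delta|\,dt\ \le\ \frac{2T^{5/2}}{5m^2}+\frac{4\sqrt2}{T^{1/2}}
+\frac1{m^{1/2}}\ \le\ 8m^{-1/3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BBGH}

\bibitem[BBGH]{BBGH} R. Basu, A. Bose, S. Ganguly and R. S. Hazra,
\emph{Limiting spectral distribution of block matrices with Toeplitz block
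structure}, arXiv:1111.1901.

\bibitem[Bi]{Bi} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley,
1995.

\bibitem[BM]{BM} A. Bose and J. Mitra, \emph{Limiting spectral distribution of a
special circulant}, Statist. Probab. Lett. \textbf{60} (2002), 111--120.

\bibitem[BLM]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem[BDJ]{BDJ} W. Bryc, A. Dembo and T. Jiang, \emph{Spectral measure of
large random Hankel, Markov and Toeplitz matrices}, Ann. Probab. \textbf{34}
(2006), 1--38.

\bibitem[Ch]{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second
order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143}
(2009), 1--40.

\bibitem[Fo]{Fo} P. J. Forrester, \emph{The spectrum edge of random matrix
ensembles}, Nuclear Phys. B \textbf{402} (1993), 709--728.

\bibitem[GT]{GT} F. G\"otze and A. Tikhomirov, \emph{The rate of convergence for
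spectra of GUE and LUE matrix ensembles}, Cent. Eur. J. Math. \textbf{3} (2005),
666--704.

\bibitem[GN]{GN} I. P. Goulden and A. Nica, \emph{A direct bijection for the
Harer--Zagier formula}, J. Combin. Theory Ser. A \textbf{111} (2005), 224--238.

\bibitem[GZ]{GZ} A. Guionnet and O. Zeitouni, \emph{Concentration of the
spectral measure for large matrices}, Electron. Comm. Probab. \textbf{5} (2000),
119--136.

\bibitem[Gu]{Gu} R. Gurau, \emph{The Wilson loop in the Gaussian Unitary
Ensemble}, arXiv:1604.08856.

\bibitem[HT]{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{Random matrices with
complex Gaussian entries}, Expo. Math. \textbf{21} (2003), 293--337.

\bibitem[HM]{HM} C. Hammond and S. J. Miller, \emph{Distribution of eigenvalues
for the ensemble of real symmetric Toeplitz matrices}, J. Theoret. Probab.
\textbf{18} (2005), 537--566.

\bibitem[HZ]{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the
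moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem[IZ]{IZ} C. Itzykson and J.-B. Zuber, \emph{Matrix integration and
combinatorics of modular groups}, Comm. Math. Phys. \textbf{134} (1990),
197--207.

\bibitem[Ja]{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University
Press, 1997.

\bibitem[KKM]{KKM} M. Kolo\u{g}lu, G. S. Kopp and S. J. Miller, \emph{The
limiting spectral measure for ensembles of symmetric block circulant matrices},
J. Theoret. Probab. \textbf{26} (2013), 1020--1060; arXiv:1008.4812.

\bibitem[La]{La} B. Lass, \emph{D\'emonstration combinatoire de la formule de
Harer--Zagier}, C. R. Acad. Sci. Paris S\'er. I \textbf{333} (2001), 155--160.

\bibitem[LLW]{LLW} Y.-T. Li, D.-Z. Liu and Z.-D. Wang, \emph{Limit distributions
of eigenvalues for random block Toeplitz and Hankel matrices}, arXiv:1010.3191.

\bibitem[Pi]{Pi} B. Pittel, \emph{Another proof of the Harer--Zagier formula},
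Electron. J. Combin. \textbf{23} (2016), Paper 1.21.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.

\bibitem[VP]{VP} R. Van Peski, \emph{Spectral distributions of periodic random
matrix ensembles}, arXiv:1710.00240.

\bibitem[Wi]{Wi} E. P. Wigner, \emph{Characteristic vectors of bordered matrices
with infinite dimensions}, Ann. of Math. \textbf{62} (1955), 548--564.

\end{thebibliography}

\end{document}
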